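\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,braket,dsfont}
\newcommand{\unit}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\rE}{\rho_\mathrm{E}}
\newcommand{\SN}{\mathrm{S}_N}
\newcommand{\W}{\mathcal{W}}

\begin{document}
\title{Characterizing $N$-body indistinguishability with a single interferometer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the counting statistics behind one fixed interferometer determine the full external density operator of any number $N$ of identical bosons or fermions, whose internal states may be mixed or entangled. For four particles, four modes suffice, and no ambiguity under complex conjugation remains. In general, almost every unitary on $(1/4+o(1))N^2$ modes achieves this, while none on fewer than $N^2/e^2-N/2$ modes does, even for independently prepared particles. A Fourier unitary on $(1+o(1))N^2$ modes yields every matrix element in closed form. It needs $(N!)^{1+o(1)}$ runs for all of them, which no adaptive non-interacting protocol can undercut by more than a factor $e^{O(N)}$. For independent pure internal states, $2N$ modes are enough, whichever overlaps vanish.
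\end{abstract}

\maketitle

\section{Introduction}
Identical particles interfere only to the extent that their internal degrees of freedom do not reveal which particle took which path. For two particles this extent is a single number, given by the Hong-Ou-Mandel dip \cite{HOM}. For $N$ particles, as used in boson sampling \cite{AA}, it is a function on the symmetric group with $N!-1$ real parameters \cite{Shch15,Tichy15}. These include collective phases which escape all pairwise tests \cite{Menssen,ShchBez,Jones}. Together they make up the density operator of the external degrees of freedom \cite{Dittel}, and so fix the outcome of every experiment that is blind to the internal ones. It is natural to ask whether they can all be read from the counting statistics of one device, and how large this device has to be.

Minke, Buchleitner, and Dittel \cite{Minke} treated four independently prepared particles with a four-mode hypercube unitary. Supplemented by runs in which single particles are made distinguishable, their scheme gives the real parts of the matrix elements and, for pure internal states, the density operator up to complex conjugation. They asked whether this extends to more particles, whether symmetries are necessary, and whether random unitaries can be used. It has since been shown that each parameter can be measured with an interferometer tailored to it \cite{Pont,Annoni,Novo}, so that a family of interferometers achieves full tomography \cite{Annoni}, and that closeness to perfect indistinguishability can be certified efficiently \cite{Robbio}. For independent, pure or nearly pure states, Kotowski \emph{et al.} \cite{Kotowski}, building on Ref.~\cite{Oszmaniec}, reconstruct the Gram matrix from polynomially many runs, under assumptions on the overlaps. Their single-interferometer variant uses two- and three-body correlators \cite{Walschaers}. It applies provided that the associated linear systems are invertible and that these orders carry all phase information, e.g., when one particle overlaps with all others. The use of empty auxiliary modes for tomography in a single setting goes back, for perfectly indistinguishable photons, to Ref.~\cite{Banchi}. To our knowledge, neither the number of modes nor the number of runs needed for general internal states has been determined.

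Here we solve the characterization problem with one interferometer, for every $N$ and every internal state. For $N=4$ we give a four-mode unitary which determines all $23$ parameters without auxiliary runs. For general $N$ we find the smallest possible number of modes to within an asymptotic factor $e^2/4<1.85$. The upper bound is attained by a random unitary with on/off detectors, and the lower bound holds already for independent particles. We further give a Fourier scheme with explicit inversion, and prove that its number of runs is optimal, up to a factor $e^{O(N)}$, among all adaptive non-interacting protocols. For independent pure states, the quadratic number of modes drops to $2N$, with no condition on the overlaps.

We describe the particles in Sec.~\ref{sec:state} and their output statistics in Sec.~\ref{sec:trans}. Section~\ref{sec:char} contains the results for arbitrary internal states, Sec.~\ref{sec:pure} those for pure states, and Sec.~\ref{sec:con} our conclusions. The longer proofs are collected in the Appendices.

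\section{$N$-particle indistinguishability}\label{sec:state}
We use the formalism of Refs.~\cite{Shch15,Dittel,Minke}. Consider $N\geq3$ identical bosons (B) or fermions (F), one in each of $N$ orthogonal input modes $\alpha=1,\dots,N$. Their internal state $\rho$ is any density operator on $N$ tensor factors of arbitrary dimension, with the $\alpha$th factor belonging to mode $\alpha$. For $\pi\in\SN$, let $\Pi_\pi\ket{\phi_1,\dots,\phi_N}=\ket{\phi_{\pi(1)},\dots,\phi_{\pi(N)}}$ and $\ket{\vec E_\pi}=\ket{\pi(1),\dots,\pi(N)}$. After (anti)symmetrization and a trace over the internal degrees of freedom, one is left with the external state
\begin{align}
\rE&=\frac{1}{N!}\sum_{\pi,\pi'\in\SN}J(\pi\pi'^{-1})\ket{\vec E_\pi}\bra{\vec E_{\pi'}},\label{eq:rhoE}\\
J(\kappa)&=(-1)^\kappa_\mathrm{B(F)}\Tr(\Pi_\kappa\rho).\label{eq:J}
\end{align}
The prefactor in Eq.~\eqref{eq:J} is $1$ for bosons and $\mathrm{sgn}(\kappa)$ for fermions. With this sign included in $J$, both species can be treated at once. We have $J(\id)=1$, $|J(\kappa)|\leq1$, and $J(\kappa^{-1})=J(\kappa)^*$. We call the set of labels moved by $\kappa$ its \emph{support}, and their number $|\kappa|$ its \emph{order}.

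For \emph{independent} particles, $\rho=\rho_1\otimes\dots\otimes\rho_N$, the trace factorizes over the cycles of $\kappa$,
\begin{align}\label{eq:cycles}
\Tr(\Pi_\kappa\rho)=\prod_{(\alpha\,\beta\cdots\gamma)\in\kappa}\Tr(\rho_\alpha\rho_\beta\cdots\rho_\gamma).
\end{align}
The factors are known as Bargmann invariants, and their arguments are the collective phases. To characterize the particles' indistinguishability means to determine $\rE$, or equivalently $J$.

\section{Transformation and counting statistics}\label{sec:trans}
We now relate $J$ to the observed data, and derive a criterion for two states to produce different statistics.

\subsection{Generating function}
The particles pass through a non-interacting unitary $U$ on $M\geq N$ modes, of which $M-N$ are initially empty. Let $U_{k,\alpha}$ be the amplitude from the $\alpha$th occupied input to output $k$. The output is represented by the $N\times N$ matrix
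\begin{align}\label{eq:R}
[R_k]_{\alpha,\beta}=U^*_{k,\alpha}U_{k,\beta},\qquad \sum_{k=1}^M R_k=\unit .
\end{align}
A run yields a list of output modes $\vec F=(F_1,\dots,F_N)$ with probability $\Tr(\rE\,R_{F_1}\otimes\dots\otimes R_{F_N})$. The detectors record this list up to its ordering, that is, they record the occupations $\vec S=(S_1,\dots,S_M)$. With $H(x)=\sum_kx_kR_k$, the probabilities $p_{\vec S}$ therefore have the generating function $\Tr[\rE H(x)^{\otimes N}]$ (cf. Ref.~\cite{Seron}). By Eq.~\eqref{eq:rhoE},
\begin{align}\label{eq:gen}
\begin{split}
\sum_{\vec S}p_{\vec S}\prod_kx_k^{S_k}&=P_J(H(x)),\\
P_J(H)&=\sum_{\kappa\in\SN}J(\kappa)\prod_{\alpha=1}^NH_{\alpha,\kappa(\alpha)}.
\end{split}
\end{align}
An interferometer thus reveals the polynomial $P_J$ on the span of the $R_k$, and nothing else. We call $U$ \emph{complete} for a class of internal states if any two states of this class with equal statistics have equal $\rE$.

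\subsection{Comparing two states}
Set $x_k=1+y_k$, so that $H=\unit+X$ with $X=\sum_ky_kR_k$, and define
\begin{align}\label{eq:Xk}
X_\kappa=\prod_{\alpha:\,\kappa(\alpha)\neq\alpha}X_{\alpha,\kappa(\alpha)}.
\end{align}
The coefficient of $J(\kappa)$ in Eq.~\eqref{eq:gen} equals $X_\kappa$, which has degree $|\kappa|$ in $y$, plus terms of higher degree. Suppose that $J\neq J'$ produce the same statistics, and let $n$ be the lowest order at which they differ. Comparing the terms of degree $n$ gives
\begin{align}\label{eq:lowest}
\sum_{|\kappa|=n}[J(\kappa)-J'(\kappa)]\,X_\kappa=0\quad\text{for all }y.
\end{align}
Completeness can hence be proven by showing that the relevant polynomials $X_\kappa$ are linearly independent.

Linear independence means that some minor, a polynomial in the entries of $U$ and $U^\dagger$, is nonzero. We will use two standard facts about such a minor. First, it is real-analytic on the connected group $\mathrm U(M)$. If it is nonzero for one unitary, it is therefore nonzero on an open set of full Haar measure, for which we say \emph{almost every} unitary. Second, $\mathrm U(M)$ is Zariski dense in $\mathrm{GL}(M,\mathbb C)$. It therefore suffices to find one invertible complex matrix for which the minor is nonzero, with $U^\dagger$ replaced by $U^{-1}$.

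\section{Characterization for arbitrary internal states}\label{sec:char}
We begin with four particles, and continue with an explicit scheme for any $N$. We then ask how many modes and how many runs are necessary.

\subsection{Four particles in four modes}\label{sec:four}
The symmetries of the hypercube unitary leave at most eleven distinct output probabilities \cite{Minke}, whereas $J$ has $23$ real parameters. This loss can be avoided without enlarging the device. Let $\zeta=-2-\mathrm i$ and
\begin{align}\label{eq:h}
h=\begin{pmatrix}0&\zeta^*&0&\zeta\\ \zeta&0&\zeta^*&\zeta\\ 0&\zeta&0&1\\ \zeta^*&\zeta^*&1&1\end{pmatrix}.
\end{align}
\emph{Any unitary $U$ for which $UhU^\dagger$ is diagonal is complete for all internal states of four bosons or fermions. The same holds for almost every four-mode unitary.}

Indeed, we show in Appendix~\ref{app:four} that the six, eight, and nine polynomials $X_\kappa$ of order two, three, and four, respectively, are linearly independent, which rules out Eq.~\eqref{eq:lowest}. The state follows from three successive linear systems, one for each order. In particular, one obtains the modulus and the signed collective phase of every nonzero trace in Eq.~\eqref{eq:cycles}, also for mixed states.

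\subsection{Direct analysis for any particle number}\label{sec:fourier}
For general $N$, a symmetric unitary can be kept if the inputs are placed irregularly. Choose integers $g_1,\dots,g_N$ whose differences $g_\alpha-g_\beta$, $\alpha\neq\beta$, are nonzero and pairwise distinct modulo $M$. Such Sidon sets underlie the non-redundant arrays of interferometric imaging \cite{Golay}. Singer \cite{Singer} constructed one with $q+1$ elements and $M=q^2+q+1$ for every prime power $q$, e.g., $\{0,1,3,9\}$ for $M=13$. By the prime number theorem, $M=(1+o(1))N^2$ is therefore possible for all $N$.

We inject the particles into the modes $g_\alpha$ of the $M$-mode Fourier unitary,
\begin{align}\label{eq:U}
U_{k,\alpha}=\omega^{kg_\alpha}/\sqrt M,\qquad\omega=\exp(2\pi\mathrm i/M).
\end{align}
For a permutation $\kappa$ of order $n\geq2$ with support $T$, we evaluate in each run
\begin{align}\label{eq:est}
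\hat J(\kappa)=\sum_{\iota}\prod_{\alpha\in T}\omega^{F_{\iota(\alpha)}\,(g_\alpha-g_{\kappa(\alpha)})},
\end{align}
where $\iota$ runs over the injective maps from $T$ to $\{1,\dots,N\}$. This is the permanent of an $n\times N$ matrix of phases, and it does not depend on the ordering of $\vec F$. As proven in Appendix~\ref{app:est}, its moments obey, for every internal state,
\begin{align}\label{eq:moments}
\langle\hat J(\kappa)\rangle=J(\kappa),\qquad
\langle|\hat J(\kappa)|^2\rangle\leq\min(2n,N)\frac{N!}{(N-n)!}.
\end{align}
Every matrix element of $\rE$ is thus a plain average over the same data set.

To control all estimates at once, we take medians of means of their real and imaginary parts, as in Ref.~\cite{Huang}. Chebyshev's inequality within each of $O(\ln N!)$ batches, Hoeffding's inequality across batches, and a union bound show that
\begin{align}\label{eq:runsup}
\nu=O\!\left(N\cdot N!\,\ln(N!)/\delta^2\right)
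\end{align}
runs give all $J(\kappa)$ to within $\delta$, with probability at least $2/3$. If only the orders up to $n$ are wanted, $O(n^2N^n\ln N/\delta^2)$ runs suffice.

\subsection{The number of modes}\label{sec:modes}
In the Fourier scheme, the off-diagonal entries of $H(x)$ are independent variables. This requires about $N^2$ modes, but it is more than completeness needs. With $L=\lceil\sqrt N\rceil$, let
\begin{align}\label{eq:mN}
m_N=\tfrac14L^2(L+1)^2=\tfrac14N^2+O(N^{3/2}).
\end{align}
\emph{Almost every unitary on}
\begin{align}\label{eq:upper}
M\geq m_N+N
\end{align}
\emph{modes is complete for all internal states. Moreover, $\rE$ is already determined by the probabilities of the $N$-fold coincidences between distinct outputs among the first $m_N$.}

The proof is given in Appendix~\ref{app:upper}. It eliminates the rows of $H$ one at a time, in an order of operations which depends on the earlier steps. This dependence is confined to the proof, and the interferometer remains fixed. Since only collision-free events enter, on/off detectors are sufficient, and known nonzero detection efficiencies merely rescale the data.

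The quadratic growth cannot be avoided. \emph{If $U$ is complete for independent mixed states, then}
\begin{align}\label{eq:lower}
\binom{M+N-2}{N}\geq(N-1)!\,,\quad\text{\emph{hence}}\quad M>\frac{N^2}{e^2}-\frac N2 .
\end{align}
This is a parameter count in the spirit of Ref.~\cite{Banchi}. The point, established in Appendix~\ref{app:lower}, is that independent particles can realize all $(N-1)!$ parameters of the $N$-cycles freely, while all other values of $J$ stay fixed.

The smallest complete interferometer thus has between $(e^{-2}-o(1))N^2$ and $(1/4+o(1))N^2$ modes. For $N=100$, for example, more than $1300$ modes are necessary and $3125$ suffice. The first inequality in~\eqref{eq:lower} also fails for $M=N\geq8$. From eight particles on, no unitary without empty auxiliary modes can therefore characterize independent mixed states, whatever its symmetries.

\subsection{The number of runs}\label{sec:runs}
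The cost~\eqref{eq:runsup} is comparable to that of measuring each $J(\kappa)$ separately, and one may hope that reconfiguration or feed-forward does much better. Let us therefore admit the following protocols. Each run uses one fresh copy of the state and any number of empty modes. Within a run, non-interacting unitaries alternate with destructive particle counting in some of the modes. Every setting may depend on all earlier outcomes, of the same run or of previous ones.

\emph{If such a protocol estimates all $J(\kappa)$ to within $\delta\leq1/12$, with probability at least $2/3$ for every internal state, then its number of runs obeys}
\begin{align}\label{eq:runslow}
\nu\geq\frac{N!-1}{162\cdot20^N\,\delta^2}.
\end{align}
The proof in Appendix~\ref{app:runs} shows that the sensitivity of one run, summed over all permutations, is below $20^N$ for any number of modes. By Eqs.~\eqref{eq:runsup} and~\eqref{eq:runslow}, the optimal number of runs is $N!\,e^{\pm O(N)}/\delta^2$, and the fixed unitary~\eqref{eq:U} attains it. Note that the states used for Eq.~\eqref{eq:runslow} are correlated, so this bound does not restrict protocols which assume independent particles.

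\section{Reconstruction for pure internal states}\label{sec:pure}
For independent pure states, $\rho_\alpha=\ket{\phi_\alpha}\bra{\phi_\alpha}$, far fewer modes are needed. \emph{Almost every unitary on}
\begin{align}\label{eq:pure}
M\geq2N
\end{align}
\emph{modes is complete for independent pure internal states.} The unitary does not depend on the states, and any of their overlaps may vanish. Since $M\geq N$ in any case, Eq.~\eqref{eq:pure} is within a factor of two of the optimum.

\subsection{Collective phases and chordless cycles}
Let $\Gamma$ be the graph which joins $\alpha\neq\beta$ whenever $\braket{\phi_\alpha|\phi_\beta}\neq0$. The invariant
\begin{align*}
B(\alpha_1\cdots\alpha_n)=\braket{\phi_{\alpha_1}|\phi_{\alpha_2}}\cdots\braket{\phi_{\alpha_n}|\phi_{\alpha_1}}
\end{align*}
vanishes unless $(\alpha_1\cdots\alpha_n)$ is a cycle of $\Gamma$. If this cycle has a chord, say between $\alpha_1$ and $\alpha_j$ with $3\leq j\leq n-1$, it reduces to shorter ones \cite{ShchBez,Minke},
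\begin{align}\label{eq:chord}
B(\alpha_1\cdots\alpha_n)=\frac{B(\alpha_1\cdots\alpha_j)\,B(\alpha_j\cdots\alpha_n\,\alpha_1)}{B(\alpha_1\,\alpha_j)}.
\end{align}
New information thus resides only in chordless cycles. These can have any length up to $N$, so that low-order correlators are not enough in general. However, a given set of vertices supports at most one chordless cycle and its inverse.

\subsection{Uniqueness of the external state}
Call a family of $n$-cycles \emph{thin} if any two members with the same support are equal or mutually inverse. We prove in Appendix~\ref{app:pure} that, for almost every unitary on $M\geq2N$ modes, the $X_\kappa$ of every thin family are linearly independent.

Now suppose that two sets of pure states give the same statistics behind such a unitary, but $J\neq J'$. Let $n$ be the lowest order at which they differ. The transpositions form a thin family, so Eq.~\eqref{eq:lowest} excludes $n=2$. Both sets therefore have the same graph $\Gamma$. For $n\geq3$, the functions $J$ and $J'$ agree on permutations of order $n$ with several nontrivial cycles, by Eq.~\eqref{eq:cycles}. They vanish on $n$-cycles which are not cycles of $\Gamma$, and they agree on those with a chord, by Eq.~\eqref{eq:chord}. The sum in Eq.~\eqref{eq:lowest} hence runs only over chordless cycles of $\Gamma$, which form a thin family. All its coefficients must vanish, in contradiction to the choice of $n$. This proves the statement~\eqref{eq:pure}.

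\section{Conclusion}\label{sec:con}
The indistinguishability of any number of bosons or fermions can be characterized in full with one fixed, non-interacting transformation. This answers the questions of Ref.~\cite{Minke} on larger particle numbers, on the need for symmetries, and on random unitaries: one randomly drawn unitary is complete once it has enough modes. The required number is quadratic in $N$ for mixed states, even independent ones, and linear for independent pure states. Symmetry remains useful for the inversion, since the Fourier unitary with suitably placed inputs gives closed formulas and a nearly optimal number of runs.

Some questions remain open. Is $e^{-2}$ the true constant in the number of modes? Do $N$ modes suffice for all independent pure states, and for independent mixed states when $N=5$, $6$, or $7$? The statements for almost every unitary assume that $U$ is known, and they establish uniqueness without bounding statistical errors. How well conditioned are these reconstructions, and can they match the polynomial number of runs that Ref.~\cite{Kotowski} achieves for pure states with large overlaps?

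\appendix

\section{Proof of completeness for four modes}\label{app:four}
If $UhU^\dagger$ is diagonal, every power of $h$ is a linear combination of the $R_k$. It thus suffices to show that the $X_\kappa$ of each order are linearly independent when restricted to
\begin{align*}
X=(z-y-x)\,h+(y-x)\,h^2+x\,h^3,
\end{align*}
where, in this Appendix, $x,y,z$ are scalar variables. All coefficients are Gaussian integers. We reduce them modulo $5$ with the ring homomorphism $\mathrm i\mapsto2$, since a minor with nonzero image is itself nonzero. This sends $\zeta\mapsto1$ and $\zeta^*\mapsto0$, so $h$ becomes the companion matrix of $t^4-t^3-t^2-t-1$. Its powers $h^j$ have the columns $c_j,\dots,c_{j+3}$, where $c_0,\dots,c_3$ are the unit vectors, $c_4=(1,1,1,1)$, $c_5=(1,2,2,2)$, and $c_6=(2,3,4,4)$. With $p=x+y+z$ and $q=z-y-x$, the off-diagonal entries are
\begin{align*}
X=\begin{pmatrix}\cdot&x&y&z\\ q&\cdot&x+y&y+z\\ y-x&z-y&\cdot&p\\ x&y&z&\cdot\end{pmatrix}.
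\end{align*}
We consider a linear relation over $\mathbb F_5$ at each order.

\emph{Order two.} The polynomials are
\begin{align*}
X_{(12)}&=xq,&X_{(23)}&=(x+y)(z-y),\\
X_{(13)}&=y(y-x),&X_{(24)}&=y(y+z),\\
X_{(14)}&=xz,&X_{(34)}&=zp.
\end{align*}
The monomials $x^2$ and $z^2$ occur only in $X_{(12)}$ and $X_{(34)}$, respectively, which removes these two from the relation. The other four span $\{y^2,xy,yz,xz\}$, because $X_{(23)}-X_{(13)}-X_{(14)}-X_{(24)}=-3y^2$. They are therefore independent.

\emph{Order three.} We have
\begin{align*}
X_{(123)}&=x(y^2-x^2),&X_{(132)}&=y(z-y)q,\\
X_{(124)}&=x^2(y+z),&X_{(142)}&=yzq,\\
X_{(143)}&=z^2(y-x),&X_{(134)}&=xyp,\\
X_{(243)}&=z(z^2-y^2),&X_{(234)}&=y(x+y)p.
\end{align*}
At $y=0$ the right column vanishes, and the left column gives four different monomials, which removes it. A relation within the right column reads $q\,\ell(y,z)=p\,\ell'(x,y)$, with linear forms $\ell$ and $\ell'$. Since $p$ divides neither $q$ nor a nonzero form in $y$ and $z$ alone, $\ell=\ell'=0$, and the relation is trivial.

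\emph{Order four.} Each monomial on the right of the following list occurs in the polynomial of its own line, and in no later one:
\begin{align*}
X_{(1234)}&=x^2(x+y)p,&&x^4,\\
X_{(1432)}&=z^2(z-y)q,&&z^4,\\
X_{(12)(34)}&=xzpq,&&x^3z,\\
X_{(1342)}&=y^2pq,&&y^2z^2,\\
X_{(13)(24)}&=y^2(y-x)(y+z),&&y^4,\\
X_{(1423)}&=yz(y^2-x^2),&&y^3z,\\
X_{(1324)}&=xy(z^2-y^2),&&xy^3,\\
X_{(14)(23)}&=xz(x+y)(z-y),\\
X_{(1243)}&=xz(y-x)(y+z).
\end{align*}
This removes the first seven, and the last two are not proportional.

Hence Eq.~\eqref{eq:lowest} has no nontrivial solution for this $U$, nor, by Sec.~\ref{sec:trans}, for almost every four-mode unitary.

\section{Proof of Eq.~(\ref{eq:moments})}\label{app:est}
Let $Z_d=\sum_k\omega^{kd}R_k$. By Eq.~\eqref{eq:U}, $[Z_d]_{\alpha,\beta}$ equals $1$ if $d\equiv g_\alpha-g_\beta$, and $0$ otherwise. Thus $Z_0=\unit$. By the Sidon property, $Z_{g_\alpha-g_\beta}=\ket\alpha\bra\beta$ for $\alpha\neq\beta$, and all other $Z_d$ vanish. For any list $\vec d=(d_1,\dots,d_N)$, Eq.~\eqref{eq:rhoE} gives
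\begin{align}\label{eq:char}
\Big\langle\prod_i\omega^{F_id_i}\Big\rangle=\sum_{\pi,\pi'}\frac{J(\pi\pi'^{-1})}{N!}\prod_i[Z_{d_i}]_{\pi'(i),\pi(i)}.
\end{align}
The term $\iota$ of Eq.~\eqref{eq:est} corresponds to the list $\vec d^{\,\iota}$ with entry $g_\alpha-g_{\kappa(\alpha)}$ at position $\iota(\alpha)$, and zeros elsewhere. The nonzero entries are distinct, so the list determines $\iota$.

For $\vec d=\vec d^{\,\iota}$, the product in Eq.~\eqref{eq:char} is nonzero exactly if $\pi'(\iota(\alpha))=\alpha$ for all $\alpha\in T$, and $\pi=\kappa\pi'$. There are $(N-n)!$ such pairs. Summing over the $N!/(N-n)!$ maps $\iota$ gives $\langle\hat J(\kappa)\rangle=J(\kappa)$.

The second moment is the sum of Eq.~\eqref{eq:char} over all lists $\vec d=\vec d^{\,\iota}-\vec d^{\,\iota'}$. Suppose that $\vec d$ has $j$ nonzero entries modulo $M$. A nonzero product then fixes $\pi$ and $\pi'$ at these positions, and requires $\pi=\pi'$ at all others. The expression~\eqref{eq:char} is therefore at most $(N-j)!/N!$ in modulus. For given $\iota$, the list $\vec d^{\,\iota'}$ is a rearrangement of $\vec d^{\,\iota}$, and at most $\binom Njj!=N!/(N-j)!$ rearrangements differ from it in $j$ positions. Each pair $(\iota,j)$ thus contributes at most $1$. Since $j\in\{0,2,3,\dots,\min(2n,N)\}$, the bound follows.

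\section{Proof of Eq.~(\ref{eq:upper})}\label{app:upper}
The argument splits a space of polynomials by a directional derivative, as in the theory of generic initial ideals \cite{Green}, and uses a Vandermonde step familiar from Artin's basis of the coinvariant algebra. The constant $1/4$ comes from the order in which these steps are applied.

\subsection{Resolving lists}
For a matrix $R$, let $\partial_R=\sum_{\alpha,\beta}R_{\alpha,\beta}\,\partial/\partial H_{\alpha,\beta}$. By Eq.~\eqref{eq:gen}, the coincidence probability for outputs $k_1<\dots<k_N$ is $\partial_{R_{k_1}}\cdots\partial_{R_{k_N}}P_J$.

We first allow arbitrary complex matrices of the form $R_k=u_kv_k^\top$. Let $\W$ be a space of homogeneous polynomials of degree $n$ in the entries of $H$. We say that $R_1,\dots,R_m$ \emph{resolve} $\W$ if $P=0$ is the only element of $\W$ with $\partial_{R_{k_1}}\cdots\partial_{R_{k_n}}P=0$ for all $k_1<\dots<k_n$. Let $\mu(\W)$ be the smallest length of a resolving list. It is zero if $n=0$ or $\W=\{0\}$, and it does not increase on passing to a subspace. A resolving list remains so when extended. Resolving means that a minor, which is a polynomial in the $u_k$ and $v_k$, is nonzero. Finitely many spaces with $\mu\leq m$ are therefore resolved by a common list of length $m$.

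For any rank-one matrix $R$, we have
\begin{align}\label{eq:split}
\mu(\W)\leq1+\max\{\mu(\partial_R\W),\,\mu(\W\cap\ker\partial_R)\}.
\end{align}
To see this, take a common resolving list for the two spaces on the right, and add $R$ to it. Let $P\in\W$ be annihilated by all products of $n$ derivatives from the new list. The products containing $\partial_R$ show that $\partial_RP=0$, and the others then show that $P=0$.

If $\partial_{R_1},\dots,\partial_{R_s}$ have no common nonzero kernel element in $\W$, repeated use of Eq.~\eqref{eq:split} gives
\begin{align}\label{eq:iter}
\mu(\W)\leq\max_{1\leq j\leq s}\left[\,j+\mu(\partial_{R_j}\W)\right].
\end{align}

\subsection{Eliminating one row}
Divide the column indices $1,\dots,N$ into $L$ groups $b$ of sizes $l_b\leq L$. For integers $0\leq t_b\leq l_b$, let $r=1+\sum_bt_b$. Let $\W_{\vec t}$ be the span of the monomials $\prod_{\alpha=r}^NH_{\alpha,f(\alpha)}$, where $f$ is injective and leaves exactly $t_b$ columns of group $b$ unused, for every $b$. Then $\W_{\vec0}$ contains all $P_J$, while for $r=N+1$ only constants remain.

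Let $r\leq N$. For every group with $t_b<l_b$, define $t_b+1$ rank-one matrices $R^{b,s}$, $s=0,\dots,t_b$. Their entry $(r,\beta)$ is the power $\beta^s$ for $\beta$ in group $b$, and all other entries vanish. The derivative along $R^{b,s}$ maps $\W_{\vec t}$ into $\W_{\vec t+\vec e_b}$, where $\vec e_b$ is the $b$th unit vector.

These derivatives have no common nonzero kernel element in $\W_{\vec t}$. Indeed, fix a monomial $w$ of $\W_{\vec t+\vec e_b}$. It leaves $t_b+1$ columns $\beta$ of group $b$ unused. Let $c_\beta$ be the coefficient of $H_{r,\beta}\,w$ in $P\in\W_{\vec t}$. The coefficient of $w$ in $\partial_{R^{b,s}}P$ is $\sum_\beta\beta^sc_\beta$. If it vanishes for $s=0,\dots,t_b$, all $c_\beta$ vanish, since the Vandermonde matrix is invertible. Every monomial of $\W_{\vec t}$ is of the form $H_{r,\beta}\,w$ for some $b$ and $w$, so $P=0$.

We now list the $R^{b,s}$ group by group, \emph{in order of increasing $t_b$}, with ties broken arbitrarily. Equation~\eqref{eq:iter} gives
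\begin{align}\label{eq:rec}
\mu(\W_{\vec t})\leq\max_{b:\,t_b<l_b}\Big[\sum_{b':\,t_{b'}\leq t_b}(t_{b'}+1)+\mu(\W_{\vec t+\vec e_b})\Big].
\end{align}

\subsection{Adding up the steps}
By Eq.~\eqref{eq:rec}, $\mu(\W_{\vec0})$ is at most the largest total cost of a sequence of $N$ increments from $\vec t=\vec0$ to $\vec t=\vec l$. Here an increment of $t_b$ costs $t_{b'}+1$ for each $b'$ with $t_{b'}\leq t_b$, including $b'=b$. We charge this amount to the unordered pair $\{b,b'\}$.

Whenever a pair is charged, $\max(t_b,t_{b'})$ rises from $t_b$ to $t_b+1$, and the charge does not exceed this new value. The maximum never decreases and never exceeds $L$. Each pair is therefore charged at most $1+2+\dots+L=L(L+1)/2$ in total. There are $L(L+1)/2$ pairs, counting those with $b=b'$. Hence $\mu(\W_{\vec0})\leq m_N$.

It remains to realize a resolving list by a unitary. A nonzero polynomial in the $u_k$ and $v_k$ cannot vanish for all choices with $u_k=v_k^*$. There is thus a resolving list of $m_N$ matrices $R_k=v_k^*v_k^\top$, and after a common rescaling $\sum_kR_k\leq\unit$. Take the $v_k^\top$ as the first $m_N$ rows of an $M\times N$ matrix, followed by the $N$ rows of $(\unit-\sum_kR_k)^{1/2}$, and by zeros. Its columns are orthonormal and extend to a unitary. The minor is nonzero for this unitary, and hence for almost every one.

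\section{Proof of Eq.~(\ref{eq:lower})}\label{app:lower}
From each pair of mutually inverse $N$-cycles, select one member $C$, and choose $z_C\in\mathbb C$ with $|z_C|\leq1$. On $\mathbb C^N$, define
\begin{align*}
O^C_\alpha=w_\alpha\ket\alpha\bra{C(\alpha)}+w_\alpha^*\ket{C(\alpha)}\bra\alpha,
\end{align*}
with $w_1=z_C$ and $w_\alpha=1$ otherwise. These operators are traceless and have norm at most $1$. With $d=N!/2$,
\begin{align*}
\rho_\alpha=\frac1d\Big(\unit+\bigoplus_CO^C_\alpha\Big)
\end{align*}
is therefore a density operator.

The operator $O_\alpha^C$ moves along the $\alpha$th edge of a ring with $N$ vertices. The trace of a product of such operators with distinct indices is a sum over closed walks which use each edge at most once. A nonempty walk of this kind goes around the whole ring. The trace thus vanishes unless all $N$ indices appear, in the cyclic order of $C$ or $C^{-1}$, where it equals $z_C$ or $z_C^*$, respectively. Consequently, every cycle of length $n<N$ has the invariant $d^{1-n}$, whereas $C$ has the invariant $d^{1-N}+d^{-N}z_C$.

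By Eq.~\eqref{eq:gen}, the generating function differs from that for $z=0$ by
\begin{align*}
\pm d^{-N}\sum_C\Big[z_C\prod_\alpha H_{\alpha,C(\alpha)}+z_C^*\prod_\alpha H_{C(\alpha),\alpha}\Big].
\end{align*}
This is a homogeneous polynomial of degree $N$ in $x$ with real coefficients, and it is linear in the $(N-1)!$ real parameters of $z$. It involves only off-diagonal entries of $H(x)$. Since $\sum_kR_k=\unit$, it depends only on the $M-1$ differences $x_k-x_M$, and so lies in a real space of dimension $\binom{M+N-2}N$. If this dimension is below $(N-1)!$, some small $z\neq0$ has the same statistics as $z=0$, but a different $\rE$. This proves the first inequality.

For the second, the inequality of arithmetic and geometric means gives $\binom{M+N-2}N\leq[M+(N-3)/2]^N/N!$, while Stirling's bound gives $N!\,(N-1)!\geq(N/e)^{2N}$.

\section{Proof of Eq.~(\ref{eq:runslow})}\label{app:runs}
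\subsection{Sensitivity of one run}
Fix the strategy used in one run. We may assume that all particles are eventually counted, and that a counted mode is replaced by a new empty one. Counting commutes with later unitaries on the other modes. The probability of a record $\vec S$ is therefore that of the same occupations behind a single unitary, namely the product of those selected along this record. Let $V$ be the corresponding $N\times N$ matrix $V_{i,\alpha}=U_{F_i,\alpha}$. With $f(\pi)=\prod_iV_{i,\pi(i)}$ and $\vec S!=\prod_kS_k!$, Eq.~\eqref{eq:rhoE} gives
\begin{align*}
p_{\vec S}=\sum_\kappa J(\kappa)\,q_{\vec S}(\kappa),\quad
q_{\vec S}(\kappa)=\frac1{\vec S!}\sum_\pi f(\kappa\pi)f(\pi)^*.
\end{align*}
Note that $|q_{\vec S}(\kappa)|\leq q_{\vec S}(\id)$ and $q_{\vec S}(\kappa^{-1})=q_{\vec S}(\kappa)^*$. Records with $q_{\vec S}(\id)=0$ never occur and are omitted. We claim that
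\begin{align}\label{eq:sens}
\sum_{\vec S}\sum_{\kappa}\frac{|q_{\vec S}(\kappa)|^2}{q_{\vec S}(\id)}<20^N.
\end{align}

We use the following theorem of Anari, Gurvits, Oveis Gharan, and Saberi \cite{AGGS}. For every positive semidefinite $N\times N$ matrix $A$, the infimum of $\det D$ over diagonal matrices $D\geq A$ is at most $c^N\per A$. Here $c=e^{1+\gamma}<4.85$, with Euler's constant $\gamma$. The next step is essentially their bound on the Schur power matrix.

The matrix $\Phi_{\pi,\kappa}=f(\kappa\pi)=\prod_jV_{\pi^{-1}(j),\kappa(j)}$ is the submatrix of $V^{\otimes N}$ whose row and column indices are permutations. If $VV^\dagger\leq D$, then $(VV^\dagger)^{\otimes N}\leq D^{\otimes N}$, and restriction to these rows gives $\Phi\Phi^\dagger\leq(\det D)\unit$. Thus $\|\Phi\|^2\leq c^N\per(VV^\dagger)$. Since $\vec S!\,q_{\vec S}=\Phi^\top f^*$ and $\|f\|^2=\vec S!\,q_{\vec S}(\id)$, we obtain
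\begin{align*}
\sum_\kappa\frac{|q_{\vec S}(\kappa)|^2}{q_{\vec S}(\id)}\leq c^N\frac{\per(VV^\dagger)}{\vec S!}
=c^N\sum_{\vec n}\frac{|\per V_{\vec n}|^2}{\vec S!\,\vec n!}.
\end{align*}
The last step is the Binet-Cauchy formula for permanents. Here $\vec n$ runs over the $\binom{2N-1}N<4^N$ ways to distribute $N$ particles over the $N$ input modes, and $V_{\vec n}$ repeats column $\alpha$ of $V$ exactly $n_\alpha$ times. Each summand is the probability that perfectly indistinguishable bosons, prepared in $\vec n$ and subjected to the same strategy, produce the record $\vec S$. Its sum over all records is $1$. As $4c<20$, Eq.~\eqref{eq:sens} follows.

\subsection{From one run to many}
We compare one reference state with many alternatives, a standard method for adaptive measurements \cite{Chen}. Take an $N$-dimensional internal space, and let $\mathcal P$ project onto the span of the $N!$ permutations of $\ket{1,\dots,N}$. For $\kappa\neq\id$, define the internal states
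\begin{align*}
\rho^0=\frac{\mathcal P}{N!},\qquad
\rho^\kappa=\frac{\mathcal P}{N!}\left[\unit+3\delta(\Pi_\kappa+\Pi_\kappa^\dagger)\right].
\end{align*}
The first has $J(\kappa)=0$ for all $\kappa\neq\id$, and the second has $|J(\kappa)|\geq3\delta$. In one run they yield $p^0_{\vec S}=q_{\vec S}(\id)$ and $p^\kappa_{\vec S}=p^0_{\vec S}(1+\xi_{\vec S})$, where
\begin{align*}
\xi_{\vec S}=\pm6\delta\,\mathrm{Re}\,q_{\vec S}(\kappa)/q_{\vec S}(\id),\qquad|\xi_{\vec S}|\leq1/2 .
\end{align*}
We have $-\ln(1+\xi)\leq-\xi+\xi^2$ for $|\xi|\leq1/2$, and $\sum_{\vec S}p^0_{\vec S}\,\xi_{\vec S}=0$. By Eq.~\eqref{eq:sens}, the relative entropies of one run therefore obey $\sum_{\kappa\neq\id}\mathcal D(p^0\|p^\kappa)\leq36\,\delta^2\,20^N$, for every strategy.

Let $Q^0$ and $Q^\kappa$ be the distributions of the data from all $\nu$ runs, including any random choices of the protocol. In the chain rule for $\mathcal D(Q^0\|Q^\kappa)$, the history is averaged with $Q^0$, which does not depend on $\kappa$. Hence
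\begin{align}\label{eq:chain}
\sum_{\kappa\neq\id}\mathcal D(Q^0\|Q^\kappa)\leq36\,\delta^2\,20^N\nu .
\end{align}
For a successful protocol, the event that the estimate of $J(\kappa)$ has modulus at most $\delta$ has probability at least $2/3$ under $Q^0$, and at most $1/3$ under $Q^\kappa$. By Pinsker's inequality, each of the $N!-1$ terms in Eq.~\eqref{eq:chain} is then at least $2/9$. This gives Eq.~\eqref{eq:runslow}.

\section{Proof of the independence of thin families}\label{app:pure}
There are finitely many thin families. By Sec.~\ref{sec:trans}, it suffices to find, for each of them, one invertible complex $U$ for which the $X_\kappa$ are independent. Then $X=Y\,\mathrm{diag}(y)\,Z$, where $Z$ consists of the first $N$ columns of $U$, and $Y$ of the first $N$ rows of $U^{-1}$. Every pair with $YZ=\unit$ arises in this way, by completing the columns of $Z$ with a basis of $\ker Y$. We may take $M=2N$, since further modes can be filled with zeros.

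Define the $N\times N$ matrices $A_{\alpha,\beta}=1$ and $K_{\alpha,\beta}=\beta$. For small $t$, set $W=\unit+tK$ and
\begin{align*}
Y=\begin{pmatrix}\unit&W\end{pmatrix},\qquad
Z=\begin{pmatrix}tA\\ W^{-1}(\unit-tA)\end{pmatrix},
\end{align*}
so that $YZ=\unit$. Write $\mathrm{diag}(y)=(u+w)\oplus w$, with diagonal $N\times N$ matrices $u$ and $w$. Then
\begin{align*}
X=w+t\,(uA+Kw-wK)+O(t^2),
\end{align*}
and for $\alpha\neq\beta$,
\begin{align}\label{eq:limit}
\lim_{t\to0}X_{\alpha,\beta}/t=u_\alpha+\beta\,(w_\beta-w_\alpha).
\end{align}
Independence in this limit implies independence for small $t\neq0$.

Consider a relation $\sum_\kappa c_\kappa X_\kappa=0$ within a thin family of $n$-cycles, with the entries~\eqref{eq:limit}. Let $C$ be a member with support $T$, and set $c_{C^{-1}}=0$ if $C^{-1}$ is not a member. The monomial $\prod_{\alpha\in T}u_\alpha$ occurs only for cycles with support $T$. For $n=2$ this gives $c_C=0$. For $n\geq3$ it gives
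\begin{align}\label{eq:first}
c_C+c_{C^{-1}}=0 .
\end{align}
Now fix $\gamma\in T$, and consider the monomial $w_\gamma\prod_{\alpha\in T\setminus\{\gamma\}}u_\alpha$. A cycle $\kappa$ which contributes to it has support $(T\setminus\{\gamma\})\cup\{\beta\}$ for some further label $\beta$, and $w_\gamma$ must come from the factor $X_{\beta,\kappa(\beta)}$. Since $\kappa(\beta)\in T\setminus\{\gamma\}$, this forces $\beta=\gamma$. Only $C$ and $C^{-1}$ thus contribute, and
\begin{align}\label{eq:second}
C(\gamma)\,c_C+C^{-1}(\gamma)\,c_{C^{-1}}=0 .
\end{align}
For $n\geq3$, the integers $C(\gamma)$ and $C^{-1}(\gamma)$ differ. Equations~\eqref{eq:first} and~\eqref{eq:second} then give $c_C=0$, as required.

\end{document}
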